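\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fw}{\mathfrak{w}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Frac}{Frac}

\title{A uniform Nullstellensatz for twisted commutative algebras}
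\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an equivariant ideal in a finitely generated twisted commutative algebra over $\bQ$. Snowden proved that a finite length subrepresentation vanishing at the super points of $I$ has some power inside $I$. We make this uniform in the subrepresentation: the exponent can be taken polynomial in its degree. We also show that the equivariant radical of $I$ is T-nilpotent modulo $I$. Both results come from a finiteness theorem for equivariant primes, which says that each one is finitely generated on a non-empty open part of its equivariant spectrum, with denominators of polynomial size.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{twisted commutative algebra} (tca) is a commutative algebra in the category of polynomial functors over $\bQ$. Its ideals in that category are called \emph{$\GL$-ideals}. Snowden \cite{tcaprimes} found the right Nullstellensatz for these ideals: the equivariant radical of $I$ is determined by the vanishing locus of $I(\bQ^{\infty|\infty})$. Hilbert's theorem gives more in the classical case, namely a single exponent that works for the whole radical. That refinement rests on the basis theorem, whose analog for tca's is a well-known open problem. The purpose of this paper is to obtain uniform exponents without it.

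\subsection{Powers of the radical}

Throughout the introduction, $A$ is a tca satisfying the following condition:
\begin{itemize}
\item[($\ast$)] The ring $A_0$ is noetherian, and $A$ is generated over it by a finite length subrepresentation.
\end{itemize}
The \emph{$\GL$-radical} $\rad_{\GL} I$ of a $\GL$-ideal $I$ is the sum of the subrepresentations that have a power in $I$. A proper $\GL$-ideal $\fp$ is \emph{$\GL$-prime} if, whenever it contains the product of two subrepresentations, it contains one of them. We start from two theorems of \cite{tcaprimes}.
\begin{itemize}
\item[(S1)] A subrepresentation $V \subset A$ lies in $\rad_{\GL} I$ if and only if $V(\bQ^{\infty|\infty})$ lies in the ordinary radical of $I(\bQ^{\infty|\infty})$ \cite[Theorem~A]{tcaprimes}.
\item[(S2)] The $\GL$-radical ideals of $A$ satisfy the ascending chain condition \cite[Theorem~D]{tcaprimes}.
\end{itemize}

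If $V$ in (S1) has finite length then $V^n \subset I$ for some $n$. But $\rad_{\GL} I$ may, for all we know, need generators of arbitrarily large degree $D$, and one wants to know how $n$ depends on $D$. There is an estimate for $n$ in \cite[\S 3]{tcaprimes}. It takes as input a nilpotency index $k$ for the weight vectors of $V$, and is larger than $k^{D!}$. Local nilpotence by itself gives no control at all:

\begin{example} \label{ex:infinite}
Choose integers $n_i \ge 2$, let $E_i=\Sym^i$, and consider the tca $\bigotimes_{i \ge 1} \Sym(E_i)/(E_i^{n_i})$, which is not finitely generated. Its $\GL$-nilradical contains each $E_i$. The nilpotency index $n_i$ of $E_i$ can grow as fast as we like, and $E_1E_2 \cdots E_n \ne 0$ for all $n$.
\end{example}

We show that neither feature of this example can occur under $(\ast)$.

\subsection{Main results}

For a $\GL$-ideal $I$, let $I_{\le D}$ be the sum of its graded pieces of degree at most $D$. A $\GL$-ideal is \emph{finitely generated} if a finite length subrepresentation generates it.

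\begin{maintheorem} \label{thmA}
Let $I$ be a $\GL$-ideal of $A$. There are a finitely generated $\GL$-ideal $J \subset I$ and positive integers $C$ and $e$ with the following property. If $D \ge 1$, and $V \subset A$ is a subrepresentation in degrees $\le D$ with $V(\bQ^{\infty|\infty}) \subset \rad I(\bQ^{\infty|\infty})$, then
\[
V^{CD^e} \subset J.
\]
The exponent $e$ can be chosen to depend only on $A$ and $\rad_{\GL} I$.
\end{maintheorem}

This strengthens both (S1) and (S2) for algebras satisfying $(\ast)$. For instance, in any ascending chain of $\GL$-ideals there is one term containing the $CD^e$-th power of the degree $\le D$ part of every other term. The next theorem allows the degrees of the factors to grow at an arbitrary rate.

\begin{maintheorem} \label{thmB}
Let $I$ be a $\GL$-ideal of $A$ and put $\fr=\rad_{\GL} I$. For every sequence of positive integers $D_1, D_2, \ldots$ there is an $n$ such that
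\[
\fr_{\le D_1} \fr_{\le D_2} \cdots \fr_{\le D_n} \subset I.
\]
\end{maintheorem}

In the terminology of Bass \cite{bass}, $\fr/I$ is T-nilpotent. One consequence is that every non-zero $A$-module has an associated $\GL$-prime (Corollary~\ref{cor:ass}). We deduce both theorems from the following one.

\begin{maintheorem} \label{thmC}
Let $\fp$ be a $\GL$-prime of $A$. There are a finitely generated $\GL$-ideal $J \subset \fp$, a finite length subrepresentation $H \not\subset \fp$, and positive integers $C$ and $e$, such that
\[
H^{CD^e} \cdot \fp_{\le D} \subset J \qquad \text{for all $D \ge 1$}.
\]
\end{maintheorem}

Thus $\fp/J$ is supported on the closed subset of the $\GL$-spectrum cut out by $H$, and this subset does not contain $\fp$.

\subsection{The main difficulty}

It is natural to attack Theorem~\ref{thmC} by describing $A/\fp$ near its generic point, where some element $h$ has been inverted. This is not enough.

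\begin{example} \label{ex:dense}
Let $A=\Sym(\Sym^2)$, and let $h=x_{1,1}$ be the coordinate attached to an even basis vector. The $\GL$-ideal $I_n$ generated by $h^n$ is $\GL$-prime \cite[\S 5]{tcaprimes}, and $\bigcap_n I_n=0$. The module $\bigoplus_n A/I_n$ dies when $h$ is inverted, yet its support is dense in the $\GL$-spectrum. To see why, recall that a point of $A(\bQ^{\infty|\infty})$ is a pair consisting of a symmetric form and an alternating form. The locus where the symmetric form is zero is a proper subvariety, but no non-zero $\GL$-ideal vanishes on it.
\end{example}

We therefore have to understand $A/\fp$ along every subvariety that is dense in this equivariant sense. Our key result, Theorem~\ref{thm:key}, does so. Draisma's theorem shows that finitely many of the resulting charts suffice.

\subsection{What is not proved}

The best possible form of Theorem~\ref{thmA} would have $e=0$. It would say that $(\rad_{\GL} I)^n \subset I$ for some $n$, and it would follow from noetherianity of $A$ (compare \cite[\S 8.5]{expos}). We neither prove nor disprove this. Our argument clears one denominator for each variable in a monomial, and this is the source of the dependence on $D$.

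\subsection{Connection to other work}

Noetherianity is known for bounded tca's \cite{expos} and for some tca's generated in degree two \cite{sym2noeth}, and in those cases our theorems are immediate. It fails in positive characteristic \cite{ganapathy}. Laudone and Snowden \cite{LS} extended (S1) and (S2) to other Lie superalgebras.

The local analysis in \S\ref{s:key} is modeled on the shift theorem of Bik, Draisma, Eggermont and Snowden \cite{polygeom}, which grew out of Draisma's proof of topological noetherianity \cite{draisma}. The closest precursor of Theorem~\ref{thmC} is the generic finite generation of $\GL$-stable prime ideals, in the ordinary sense of ``prime,'' due to Chiu, Danelon and Snowden \cite[Proposition~5.2]{CDS}. Their paper also studies smoothness through the module of differentials, as we do. These results concern ordinary $\GL$-varieties, where the problem in Example~\ref{ex:dense} does not arise. Lemma~\ref{lem:indep} is the usual argument for rings without stable ideals; a related statement for $\GL$-generic primes is in \cite{tcares}. Lemma~\ref{lem:effective} is due to Snowden.

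\subsection{Outline}

We collect the results we need in \S\ref{s:bg}. The local theorem is proved in \S\ref{s:key}, and Theorems~\ref{thmA}--\ref{thmC} in \S\ref{s:main}. Two applications are given in \S\ref{s:app}.

\section{Background} \label{s:bg}

\subsection{Ideals}

We use the following facts from \cite[\S 2.3]{tcaprimes} without comment. Sums and products of finitely generated $\GL$-ideals are finitely generated. The $\GL$-radical of $I$ is the intersection of the $\GL$-primes that contain $I$. A finitely generated $\GL$-ideal contained in $\rad_{\GL} I$ has a power contained in $I$.

\subsection{The super incarnation} \label{ss:super}

Put $\bV=\bQ^{\infty|\infty}$. Subspaces and ideals of super objects are always graded by parity. If $R$ is a tca then $R(\bV)$ is a commutative superalgebra, on which the Lie superalgebra $\gl(\bV)$ acts by derivations. The map $I \mapsto I(\bV)$ is a bijection from $\GL$-ideals of $R$ to $\gl(\bV)$-stable ideals of $R(\bV)$, and it respects products \cite[\S 2.1]{tcaprimes}. For an ideal $\fw$ of $R(\bV)$, we follow \cite{LS} and write $\lfloor \fw \rfloor$ for the largest $\GL$-ideal $I$ with $I(\bV) \subset \fw$.

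Write $\bV=\bQ^{\infty} \otimes \bQ^{1|1}$, and let $G=\GL_{\infty}(\bQ)$ act on the first factor. For a polynomial functor $F$, the even and odd parts of $F(\bV)$ are polynomial representations of $G$, of finite length if $F$ has finite length. Being $G$-stable is much weaker than being $\gl(\bV)$-stable. A prime ideal of $R(\bV)$ contains all odd elements, as they square to zero.

\begin{theorem} \label{thm:draisma}
If $R$ satisfies $(\ast)$, then every $G$-stable radical ideal of $R(\bV)$ is an intersection of finitely many $G$-stable prime ideals.
\end{theorem}

\begin{proof}
The quotient by such an ideal is a reduced, purely even algebra. With its action of $G$ it is a tca satisfying $(\ast)$ \cite[\S 4]{tcaprimes}. Such a tca has finitely many minimal primes, and they are $G$-stable \cite[\S\S 2.4, 2.6]{tcaprimes}. The finiteness is a consequence of Draisma's theorem \cite{draisma}; see \cite{BDD} for noetherian base rings.
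\end{proof}

\subsection{Generic freeness} \label{ss:free}

Let $G(m) \cong G$ be the subgroup that fixes the first $m$ basis vectors of $\bQ^{\infty}$ and preserves the span of the others. A polynomial representation $X$ of $G$ restricts to a polynomial representation of $G(m)$, and this preserves finite length. Thus $X$ acquires a second grading, the \emph{$G(m)$-degree}. We write $X^0$ and $X^+$ for the parts of zero and positive $G(m)$-degree. In particular, $F(\bV)^0=F(\bQ^{m|m})$.

\begin{proposition} \label{prop:free}
Let $O$ be a domain on which $G$ acts polynomially by $\bQ$-algebra automorphisms. Let $M$ be an equivariant $O$-module, and let $X \to M$ be a map from a finite length polynomial representation whose image generates $M$. Then there are $m \ge 0$, a non-zero $h \in O^0$, and a $G(m)$-subrepresentation $F \subset X$, such that
\[
O[1/h] \otimes F \to M[1/h]
\]
is an isomorphism.
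\end{proposition}

\begin{proof}
By \cite[Theorem~3.3]{tcares}, there are $m$, a non-zero $h \in O^0$, and a finite length polynomial representation $T$ of $G(m)$, with a $G(m)$-equivariant isomorphism $M[1/h] \cong O[1/h] \otimes T$. Reducing modulo $O^+$ gives a surjection
\[
O^0[1/h] \otimes X \to O^0[1/h] \otimes T.
\]
On each isotypic component this is a finite matrix over $O^0[1/h]$. Choose a non-zero maximal minor of each matrix, and let $F \subset X$ be the sum of the simple summands indexing the chosen columns. Replace $h$ by a multiple so that these minors become units. Then $O[1/h] \otimes F \to M[1/h]$ is a map of graded free modules that is bijective modulo $O^+$. It is therefore bijective, by the graded Nakayama lemma.
\end{proof}

The conclusion persists when $m$ is increased, or $h$ is replaced by a non-zero multiple in $O^0$.

\subsection{From elements to subrepresentations}

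The next lemma is the effective form of \cite[Theorem~3.1]{tcaprimes}. We repeat Snowden's argument in order to have the precise statement we need.

\begin{lemma} \label{lem:effective}
Let $H$ be a finite length polynomial functor of degree at most $d$. There are positive integers $C$ and $e$, depending only on $H$ and $d$, with the following property. Suppose $H \to B$ is a map to a tca, and $x^k=0$ in $B(\bQ^{d|d})$ for every even $x \in H(\bQ^{d|d})$, where $k \ge 1$. Then $H^n=0$ in $B$ for all $n \ge Ck^e$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=0$ then $H$ is a finite dimensional vector space, and $H^n=0$ for $n>(k-1)\dim H$.

Suppose $d>0$. Write $H(\bQ \oplus W)=H(W) \oplus H'(W)$, where $H'(W)$ is the part of positive weight for the torus that scales $\bQ$. The functor $H'$ has finite length and degree at most $d-1$, and it maps to the tca $W \mapsto B(\bQ \oplus W)$. Since $H'(\bQ^{d-1|d-1}) \subset H(\bQ^{d|d})$, induction gives $(H')^{n'}=0$ with $n'=C'k^{e'}$.

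Put $w=dn'$. The space $H^n(\bQ \oplus W)$ is spanned by products having fewer than $n'$ factors in $H'(W)$, so its torus weights are less than $w$. Hence $\lambda_1<w$ for each Schur functor $\bS_{\lambda}$ in $H^n$. Such a Schur functor is non-zero on $\bQ^{0|w}$. It thus suffices to show that $H^n(\bQ^{0|w})=0$.

Choose a basis of weight vectors for $H(\bQ^{0|w})$. It has at most $C''w^d$ elements, where $C''$ depends only on $H$ and $d$. Each weight vector involves at most $d$ basis vectors of $\bQ^{0|w}$, and so comes from $H(\bQ^{0|d})$. The even ones therefore satisfy $x^k=0$, while the odd ones satisfy $x^2=0$. Every monomial of length greater than $kC''w^d$ in this basis vanishes. This proves the lemma, with $e=1+de'$.
\end{proof}

\section{The key result} \label{s:key}

In this section, $R=R_0 \otimes \Sym(E)$, where $R_0$ is a noetherian $\bQ$-algebra and $E$ is a finite length polynomial functor with no degree zero part. Every tca satisfying $(\ast)$ is a quotient of one of this form. We put $S=R(\bV)$.

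\begin{theorem} \label{thm:key}
Let $\fw$ be a $G$-stable prime ideal of $S$, and let $\fp=\lfloor \fw \rfloor$. There are an even element $g \in S \setminus \fw$, a finitely generated $\GL$-ideal $J \subset \fp$, and a positive integer $c$, such that
\[
g^{cD} \cdot \fp_{\le D}(\bV) \subset J(\bV) \qquad \text{for all $D \ge 1$}.
\]
\end{theorem}

The point is that $\fw$ need not be minimal over $\fp(\bV)$. The following lemma lets us treat it as if it were.

\begin{lemma} \label{lem:indep}
Let a Lie superalgebra $\fg$ act by derivations on a commutative superalgebra $B$, and let $\fw$ be a prime ideal of $B$ that contains no non-zero $\fg$-stable ideal. Let $M$ be a $B$-module with a compatible action of $\fg$. If parity-homogeneous elements $m_1, \ldots, m_r \in M$ are linearly independent in $\Frac(B/\fw) \otimes_B M$, then they are linearly independent over $B$. In particular, an even element of $B \setminus \fw$ is not a zero divisor.
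\end{lemma}

\begin{proof}
For $a \in B$, let $\nu(a)$ be the least $n \ge 0$ such that $X_1 \cdots X_n a \notin \fw$ for some homogeneous $X_1, \ldots, X_n \in \fg$, and put $\nu(a)=\infty$ if there is no such $n$. By the Leibniz rule, the elements with $\nu=\infty$ form a $\fg$-stable ideal contained in $\fw$. Thus $\nu(a)$ is finite for $a \ne 0$.

Suppose $\sum_i a_im_i=0$ with the $a_i$ not all zero. We may assume that the $a_i$ are homogeneous. Let $n=\min_i \nu(a_i)$, and choose $X=X_1 \cdots X_n$ so that some $Xa_i$ is not in $\fw$. Apply $X$ to the relation and expand. Any term in which fewer than $n$ of the operators act on $a_i$ belongs to $\fw M$. Hence $\sum_i (Xa_i)m_i \in \fw M$, contrary to the hypothesis on the $m_i$.

For the last statement, take $M=B$ and $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Put $B=S/\fp(\bV)$ and $O=S/\fw$, and write $\fw$ also for the image of $\fw$ in $B$. By the definition of $\fp$, Lemma~\ref{lem:indep} applies to $B$ and $\fw$ with $\fg=\gl(\bV)$. Let $\Omega=\Omega_{B/R_0}$ be the module of K\"ahler differentials, with $d \colon B \to \Omega$ even. Both $G$ and $\gl(\bV)$ act compatibly on $\Omega$.

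\textit{Step 1: choice of coordinates.} Put $X=E(\bV)$. The ring $O$ is a purely even domain, and the $O$-module $\Omega/\fw\Omega$ is generated by $dX$. Apply Proposition~\ref{prop:free} to its even and odd parts. We obtain $m$, a non-zero $h \in O^0$, and a $G(m)$-subrepresentation $F=F^0 \oplus F^+$ of $X$, graded by parity, such that $d$ induces an isomorphism
\begin{equation} \label{eq:basis}
O[1/h] \otimes F \cong (\Omega/\fw\Omega)[1/h].
\end{equation}
Fix parity-homogeneous bases of $F^0$ and $F^+$. By \eqref{eq:basis} and Lemma~\ref{lem:indep}, the differentials of all these basis elements are linearly independent over $B$.

We have $S=S^0 \otimes \Sym(X^+)$. The superalgebra $S^0=R(\bQ^{m|m})$ is finitely generated over $R_0$, and hence noetherian. Also $B^0=S^0/\fp(\bQ^{m|m})$.

\textit{Step 2: the coordinates generate.} Since the projection $B \to B^0$ has a section, we have
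\[
B^0 \otimes_B \Omega=\Omega_{B^0/R_0} \oplus B^+/(B^+)^2.
\]
The first summand has $G(m)$-degree zero and the second has positive $G(m)$-degree. Consider the maps
\[
B^0 \otimes F^0 \to \Omega_{B^0/R_0}, \qquad B^0 \otimes F^+ \to B^+/(B^+)^2.
\]
By \eqref{eq:basis}, their cokernels vanish after tensoring over $B^0$ with $\Frac(O^0)$. Each cokernel is a quotient of $B^0 \otimes X$. It therefore has finitely many $G(m)$-isotypic components, and their multiplicity spaces are finitely generated $B^0$-modules. By Nakayama's lemma, both cokernels are killed by one even element $g \in S^0 \setminus \fw$. Consequently:
\begin{enumerate}
\item $g \cdot dB^0 \subset B \cdot dF^0$;
\item $B[1/g]$ is generated as an algebra over $B^0[1/g]$ by $F^+$.
\end{enumerate}
Here (2) follows by induction on the $G(m)$-degree. By Lemma~\ref{lem:indep}, $g$ is not a zero divisor in $B$.

\textit{Step 3: the coordinates satisfy no relations.} We claim that the map $B^0 \otimes \Sym(F^+) \to B$ is injective. If not, take a non-zero element $f$ of the kernel whose degree as a polynomial in $F^+$ is minimal. This degree is positive, since $B^0$ is a subring of $B$. In $\Omega$ we have
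\[
0=df=\sum_y f_y \, dy+\omega.
\]
Here $y$ runs over the basis of $F^+$, the polynomial $f_y$ is the partial derivative of $f$ with respect to $y$ (with the appropriate signs), and $\omega \in B \cdot dB^0$. Multiply by $g$. By (1) and the independence in Step~1, we get $gf_y=0$ in $B$ for all $y$. Hence each $f_y$ maps to zero in $B$. By minimality each $f_y$ is the zero polynomial. In characteristic zero this forces $f$ to have degree zero, a contradiction.

In terms of the subring $P=S^0 \otimes \Sym(F^+)$ of $S$, we have shown that
\begin{equation} \label{eq:intersection}
P \cap \fp(\bV)=\fp(\bQ^{m|m}) \otimes \Sym(F^+).
\end{equation}

\textit{Step 4: clearing denominators.} Let $x_1, \ldots, x_t$ be parity-homogeneous elements generating $X^+$ as a representation of $G(m)$. By (2), and since $g$ is not a zero divisor in $B$, there are $c \ge 1$ and $p_i \in P$ with
\[
g^cx_i-p_i \in \fp(\bV) \qquad (1 \le i \le t).
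\]
Choose a finitely generated $\GL$-ideal $J \subset \fp$ such that $J(\bV)$ contains these $t$ elements, together with a finite generating set of the ideal $\fp(\bQ^{m|m})$ of $S^0$. By \eqref{eq:intersection}, we have $P \cap \fp(\bV) \subset J(\bV)$.

The subring $P+J(\bV)$ of $S$ is stable under $G(m)$, and $g$ is fixed by $G(m)$. So this subring contains $g^cX^+$, as well as $S^0$. Now let $f \in \fp_{\le D}(\bV)$. Since $E$ has no degree zero part, $f$ is a polynomial of degree at most $D$ in $X^+$ with coefficients in $S^0$. Therefore $g^{cD}f=p+j$ with $p \in P$ and $j \in J(\bV)$. Then $p \in P \cap \fp(\bV) \subset J(\bV)$, and so $g^{cD}f \in J(\bV)$.
\end{proof}

\section{The main theorems} \label{s:main}

Each of the main theorems for $A$ follows from the same theorem for a tca surjecting onto $A$, by taking inverse images of ideals. We may therefore assume that $A=R$ is as in \S\ref{s:key}, and we keep the notation $S=R(\bV)$.

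\begin{proof}[Proof of Theorem~\ref{thmC}]
Call an even element $g \in S$ a \emph{denominator} if there are a finitely generated $\GL$-ideal $J \subset \fp$ and a positive integer $c$ such that
\begin{equation} \label{eq:denom}
g^{cD} \cdot \fp_{\le D}(\bV) \subset J(\bV) \qquad \text{for all $D \ge 1$}.
\end{equation}
If $g_1$ and $g_2$ are denominators, with data $(J_1,c_1)$ and $(J_2,c_2)$, then so is $g_1+g_2$, with data $(J_1+J_2,c_1+c_2)$. An even multiple of a denominator is a denominator, and so is an even element with a power that is one. The denominators thus form a radical ideal in the even part of $S$. This ideal is $G$-stable, and it contains the even part of $\fp(\bV)$. Adding the odd part of $S$, we obtain a $G$-stable radical ideal $\fb$ of $S$ that contains $\fp(\bV)$.

By Theorem~\ref{thm:draisma}, we can write $\fb=\fw_1 \cap \cdots \cap \fw_r$ with each $\fw_i$ a $G$-stable prime. We have $\fp \subset \lfloor \fw_i \rfloor$. If equality held, Theorem~\ref{thm:key} would supply a denominator outside $\fw_i$, which is impossible. So we can choose finite length subrepresentations $H_i \subset \lfloor \fw_i \rfloor$ not contained in $\fp$. Put $H=H_1 \cdots H_r$, with $H=\bQ$ if $r=0$. Then $H$ has finite length, $H \not\subset \fp$ because $\fp$ is $\GL$-prime, and $H(\bV) \subset \fb$.

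Let $d$ be the degree of $H$, and let $h_1, \ldots, h_s$ span the even part of $H(\bQ^{d|d})$, with $s \ge 1$. Each $h_i$ is a denominator, so we can find one pair $(J,c)$ for which all of them satisfy \eqref{eq:denom}. Given $D \ge 1$, the ideal
\[
\{x \in S \mid x \cdot \fp_{\le D}(\bV) \subset J(\bV)\}
\]
is $\gl(\bV)$-stable. It is therefore $K_D(\bV)$ for a $\GL$-ideal $K_D$ of $R$. It contains each $h_i^{cD}$, and hence contains $x^{scD}$ for every even $x \in H(\bQ^{d|d})$. Apply Lemma~\ref{lem:effective} to $H \to R/K_D$. This gives $H^n \subset K_D$ for $n \ge C_1(scD)^e$, where $C_1$ and $e$ do not depend on $D$. Since $K_D \cdot \fp_{\le D} \subset J$, the theorem follows.
\end{proof}

We prove the other two theorems together. Say that a $\GL$-ideal $J$ \emph{absorbs} a $\GL$-ideal $\fr$ if the following two conditions hold:
\begin{enumerate}
\item[(a)] There are positive integers $C$ and $e$ with $(\fr_{\le D})^{CD^e} \subset J$ for all $D \ge 1$.
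\item[(b)] For every sequence $D_1,D_2,\ldots$ there is an $n$ with $\fr_{\le D_1} \cdots \fr_{\le D_n} \subset J$.
\end{enumerate}
If $J$ absorbs $\fr$, then it absorbs every $\GL$-ideal contained in $\fr$. If $J_1$ and $J_2$ both absorb $\fr$, then so does $J_1J_2$: split a long product into two consecutive blocks. In particular, all powers of $J$ absorb $\fr$, with the same exponent $e$.

\begin{proposition} \label{prop:absorb}
Every $\GL$-radical ideal $\fr$ of $R$ is absorbed by a finitely generated $\GL$-ideal contained in $\fr$.
\end{proposition}

\begin{proof}
Suppose not. By (S2) there is a maximal counterexample $\fr$. It is not the unit ideal.

First assume that $\fr$ is not $\GL$-prime. Choose $\GL$-ideals $\fa_1$ and $\fa_2$ strictly containing $\fr$ with $\fa_1\fa_2 \subset \fr$, and put $\fr_i=\rad_{\GL}\fa_i$. Then $\fr=\fr_1 \cap \fr_2$. By maximality, $\fr_i$ is absorbed by a finitely generated $J_i \subset \fr_i$. The product $J_1J_2$ is finitely generated, lies in $\fr$, and absorbs $\fr$. This is a contradiction.

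So $\fr$ is $\GL$-prime. Theorem~\ref{thmC} gives a finitely generated $J_0 \subset \fr$ and a finite length $H \not\subset \fr$ such that
\[
H^{t(D)} \cdot \fr_{\le D} \subset J_0, \qquad t(D)=C_0D^{e_0}.
\]
The ideal $\fr'=\rad_{\GL}(\fr+RH)$ strictly contains $\fr$, so it is absorbed by a finitely generated $J' \subset \fr'$. Some power of $J'$ lies in $\fr+RH$. Replace $J'$ by this power. As $J'$ is finitely generated, we then have $J' \subset J_1+RH$ for a finitely generated $J_1 \subset \fr$. Put $J=J_0+J_1$. Since $(J')^t \subset J_1+RH^t$ for all $t \ge 1$, we obtain
\begin{equation} \label{eq:step}
\fr_{\le D} \cdot (J')^{t(D)} \subset J \qquad \text{for all $D \ge 1$}.
\end{equation}

We check that $J$ absorbs $\fr$, using the fact that $J'$ does. For (a), choose $C'$ and $e'$ with $(\fr_{\le D})^{C'D^{e'}} \subset J'$. Then \eqref{eq:step} gives
\[
(\fr_{\le D})^{1+C_0C'D^{e_0+e'}} \subset J.
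\]
For (b), let $D_1,D_2,\ldots$ be given. The ideal $(J')^{t(D_1)}$ absorbs $\fr$, so it contains $\fr_{\le D_2} \cdots \fr_{\le D_n}$ for some $n$. By \eqref{eq:step}, we get $\fr_{\le D_1} \cdots \fr_{\le D_n} \subset J$. Thus $\fr$ is not a counterexample after all.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmB}]
Let $\fr=\rad_{\GL} I$. By Proposition~\ref{prop:absorb}, $\fr$ is absorbed by a finitely generated $J_0 \subset \fr$, chosen independently of $I$. Some power $J$ of $J_0$ lies in $I$, and $J$ absorbs $\fr$ with the same exponent $e$. Condition (b) is Theorem~\ref{thmB}. By (S1), any $V$ as in Theorem~\ref{thmA} lies in $\fr_{\le D}$, and so condition (a) gives Theorem~\ref{thmA}.
\end{proof}

\section{Two applications} \label{s:app}

Let $A$ satisfy $(\ast)$, and let $N=\rad_{\GL}(0)$. Since $N_0$ is nilpotent, the least degree occurring in $N^n$ grows at least linearly in $n$. Theorem~\ref{thmA} improves this by a power of $n$.

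\begin{corollary}
There are real numbers $\gamma,\epsilon>0$ such that, for all large $n$, the ideal $N^n$ vanishes in degrees less than $\gamma n^{1+\epsilon}$.
\end{corollary}

\begin{proof}
Take $C$ and $e$ from Theorem~\ref{thmA} for the zero ideal. For $n \ge 2C$, put $D=\lfloor (n/2C)^{1/e} \rfloor$. A non-zero product of $n$ graded pieces of $N$ has fewer than $CD^e \le n/2$ factors of degree at most $D$. Its degree is therefore at least $nD/2$. Since $D \ge \frac12 (n/2C)^{1/e}$, we can take $\epsilon=1/e$.
\end{proof}

By an $A$-module we mean a module in the category of polynomial functors. The annihilator of such a module is a $\GL$-ideal. Theorem~\ref{thmB} can replace noetherianity in the usual construction of associated primes.

\begin{corollary} \label{cor:ass}
Let $M$ be a non-zero $A$-module, not necessarily finitely generated. There are a $\GL$-prime $\fp$ and a non-zero submodule $M' \subset M$ such that every non-zero submodule of $M'$ has annihilator $\fp$.
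\end{corollary}

\begin{proof}
By (S2), we can choose a non-zero submodule $M_1$ for which $\fp=\rad_{\GL}\Ann(M_1)$ is maximal. We claim that $\fp$ kills some non-zero submodule $M'$ of $M_1$. Otherwise we could choose $D_1,D_2,\ldots$ in turn so that $\fp_{\le D_n} \cdots \fp_{\le D_1}M_1 \ne 0$ for every $n$. This would contradict Theorem~\ref{thmB} for the ideal $\Ann(M_1)$.

If $M'' \subset M'$ is a non-zero submodule, then $\fp \subset \Ann(M'') \subset \rad_{\GL}\Ann(M'')$. By maximality, these three ideals are equal. In particular, $\fp$ is proper. Finally, suppose $VW \subset \fp$ and $W \not\subset \fp$. Then $WM'$ is a non-zero submodule of $M'$ killed by $V$, and so $V \subset \fp$. Hence $\fp$ is $\GL$-prime.
\end{proof}

\end{document}
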